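\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\URDE}{\mathrm{URDE}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Statistical-Computational Trade-offs\\ for Density Estimation over Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density estimation data structure stores $k$ distributions over $[n]$. From $n/s$ samples of an unknown distribution, it must select a stored one with $\ell_1$ error $\eps$. Aamand et al.\ (NeurIPS 2024) proved that a list-of-points structure with space $k^{1+\rho_u}$ needs query time $k^{1-O(\rho_u)/\log s}$. They matched this up to the constant for half-uniform distributions, and asked what happens for general ones, where the best known time was $k^{1-\Omega(\eps^2)/s}$.

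We determine the trade-off, including its leading constant. For arbitrary distributions, fixed $\rho_u>0$ and $s\to\infty$, the optimal query exponent of list-of-points structures with adaptive queries is
\[
1-(1+o(1))\,\log\Big(\frac{2}{2-\eps}\Big)\frac{\rho_u}{\log s}.
\]
For every $s\ge1$ and $\rho_u\ge0$, we also determine the gap between the exponent and $1$ up to a factor depending only on $\eps$. The lower bound sharpens the earlier one and holds in the realizable case. The matching data structure works in the agnostic case with approximation factor $3$.
\end{abstract}

\section{Introduction}

In density estimation we preprocess distributions $p_1,\dots,p_k$ over $[n]$. We are then given samples from an unknown distribution $q$ and must quickly name a $p_j$ close to it. Write $\OPT=\min_i\|q-p_i\|_1$. We ask for
\begin{equation}\label{eq:goal}
\|q-p_j\|_1\le 3\,\OPT+\eps .
\end{equation}
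The problem is \emph{realizable} if $\OPT=0$ is promised, and \emph{agnostic} otherwise. The resources of interest are samples, query time and space.

\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Samples & Query time & Space & Scope & Reference\\\hline
$\log k$ & $k$ & $nk$ & agnostic & \cite{good26}\\
$n$ & $nk^{\rho}$ & $nk+k^{1+\rho}$ & realizable, any $\rho>0$ & \cite{KOPS,IM}\\
$n/s$ & $n+k^{1-\Omega(\eps^2)/s}$ & $nk^2$ & realizable, $s\le\mathrm{polylog}\,n$ & \cite{A23,A24}\\
$n/s$ & $n/s+k^{1-\Omega(\eps\rho_u)/\log s}$ & $nk+k^{1+\rho_u}$ & realizable, half-uniform & \cite{A24}\\
$n/s$ & $k^{1-(1+o(1))\rho_u/\log s}$ & $k^{1+\rho_u}$ & \emph{lower bound}, $\eps<1$ & \cite{A24}\\\hline
$n/s$ & $k^{1-(\kappa_\eps+o(1))\rho_u/\log s}$ & $k^{1+\rho_u}$ & \emph{lower bound}, adaptive queries & Section \ref{sec:lb}\\
$n/s$ & $n+k^{1-(\kappa_\eps-o(1))\rho_u/\log s}$ & $nk+k^{1+\rho_u}$ & agnostic, all distributions & Section \ref{sec:ub}\\\hline
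\end{tabular}
\caption{Earlier and new bounds for fixed $\eps$ and $\rho_u>0$, omitting logarithmic factors in time and space. Here $\kappa_\eps=\log\frac2{2-\eps}$, and $o(1)$ refers to $s\to\infty$.}\label{tab}
\end{table}

Table \ref{tab} lists what is known. Classically, $O(\log k/\eps^2)$ samples suffice for \eqref{eq:goal} \cite{Yat,DL}, and this is now possible in time nearly linear in $k$ \cite{good26}. The first structure with both sublinear samples and sublinear query time is due to \cite{A23}. With $n/s$ samples it saves $\Omega(\eps^2/s)$ in the query exponent, and it leaves the agnostic case open.

The closest work to ours is that of Aamand, Andoni, Chen, Indyk, Narayanan, Silwal and Xu \cite{A24}. Their main theorem concerns distributions that are uniform on random halves of $[n]$. It says that for large $s$, a list-of-points structure with space $k^{1+\rho_u}$ and query time $k^{\rho_q}$ has
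\begin{equation}\label{eq:old}
\rho_q\ge1-\frac1{s^{1-\log2-o(1)}}-\frac{\rho_u}{\log s-1}.
\end{equation}
For general distributions, the best saving $1-\rho_q$ was therefore only known to lie between $\Omega(1/s)$ and $O(1/\log s)$. Closing this gap is the main open question of \cite{A24}.

We give a stronger lower bound and show that no instance can improve it. Let $\rho_q^*=\rho_q^*(\eps,s,\rho_u)$ be the optimal query exponent in the list-of-points model when lists may be opened adaptively (see Section \ref{sec:prelim}).

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,2)$. The following hold in both the realizable and the agnostic case.
\begin{enumerate}[label=(\alph*)]
\item For all $s\ge1$ and $\rho_u\ge0$,
\[
1-\rho_q^*=\Theta_\eps\Big(\min\Big\{1,\ \frac1s+\frac{\rho_u}{\log(2+s\rho_u)}\Big\}\Big).
\]
\item If $s\rho_u\to\infty$ and $\rho_u/\log s\to0$, then
\[
1-\rho_q^*=(1+o(1))\,\log\Big(\frac2{2-\eps}\Big)\frac{\rho_u}{\log(s\rho_u)}.
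\]
\end{enumerate}
\end{theorem}

\begin{itemize}[leftmargin=*]
\item \textbf{Lower bound:} On the instance of \cite{A24}, Theorem \ref{thm:lb} lowers the coefficient of $\rho_u/\log s$ in \eqref{eq:old} from $1$ to $\log 2$. At $\rho_u=0$ it replaces $s^{-0.306\ldots}$ by $O(1/s)$. Other support sizes give the coefficient $\kappa_\eps$, which is about $\eps/2$ for small $\eps$. The bound holds for every $s$ and for adaptive queries. Theorem \ref{thm:dd} gives a version for data-dependent lists, which the model of \cite{A24} excludes.

We follow the hypercontractive approach of \cite{ALRW,AK}. For non-adaptive structures on random sets, Ahle and Knudsen \cite{AK} characterized the optimal exponents by a variational problem, and \eqref{eq:old} is an estimate of that problem. We instead prove an explicit family of hypercontractive inequalities directly.

\item \textbf{Upper bound:} Theorem \ref{thm:ub} matches the lower bound for arbitrary distributions, and is our main contribution. It answers the question of \cite{A24} and the agnostic question of \cite{A23}. For example, with $s=\log^ck$ and polynomial space, the speedup over linear time grows from $\exp(\Omega(\log^{1-c}k))$ to $\exp(\Theta(\log k/\log\log k))$. The structure runs on a RAM, where it needs an additional $\tO(nk)$ space and $\tO(n)$ query time.

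The half-uniform algorithm of \cite{A24} looks up the candidates whose support contains a given tuple of samples. We replace the support of $p_j$ by the set where $p_j$ exceeds a multiple of a model $h$ of $q$. The model is learned at query time by multiplicative weights, in the manner of \cite{TTV,HR}. Comparing candidates with an auxiliary distribution is an idea from \cite{BKM}, and \cite{good26,KST} combine it with multiplicative weights over the candidates to get near-linear time. Our difficulty is that $h$ is unknown during preprocessing. We handle all $h$ at once with a sketch that combines consistent weighted sampling \cite{MMT} and a Bloom filter \cite{Bloom}.

\item \textbf{Open questions:} Our lower bounds concern list-based structures. A polynomial cell-probe bound is beyond current techniques for any explicit static problem (see \cite{DGW}). We do not determine the leading constant when $\rho_u=O(1/s)$ or $\rho_u=\Omega(\log s)$. Our data structure is adaptive, and its constants have not been optimized for practical use.
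\end{itemize}

\section{Preliminaries and Roadmap}\label{sec:prelim}

\paragraph{Notation:} Logarithms are natural unless a base is shown, and $k\ge2$. For vectors we write $\ip fg=\sum_xf(x)g(x)$, $f(A)=\sum_{x\in A}f(x)$ and $f_+=\max(f,0)$. Minima, products and inequalities of vectors are coordinatewise. The notation $\tO$ hides powers of $\log k$. On a RAM we charge unit cost for arithmetic and for reading an entry $p_j(x)$. The $p_j$ are given to finite precision, and duplicates may be discarded.

A structure \emph{solves density estimation} if, for every dataset and every admissible $q$, it achieves \eqref{eq:goal} with probability at least $0.99$ from $\lfloor n/s\rfloor$ independent samples. Our hard instances come from the following family.

\begin{definition}[Uniform random density estimation \cite{A24}]
In $\URDE(w,s)$, the sets $X_1,\dots,X_k\subseteq[n]$ contain each element independently with probability $w$, and $p_j$ is uniform on $X_j$. An index $j^*$ is chosen uniformly, and the query consists of $\Poi(|X_{j^*}|/(ws))$ samples from $p_{j^*}$. The task is to find $j^*$. We identify $p_j$ with $X_j$; an empty set yields no samples.
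\end{definition}

\begin{definition}[Adaptive list-of-points model]
Before seeing the data, the structure fixes possibly random sets $A_1,\dots,A_M$ of distributions. It stores the lists $L_i=\{j:p_j\in A_i\}$, using space $\sum_i(1+|L_i|)$. The query algorithm opens lists one at a time. Opening $L_i$ takes time $1+|L_i|$ and reveals $(j,p_j)$ for all $j\in L_i$. The next list may depend in any way on the samples, the random choices, and everything revealed so far. The output must belong to an opened list.
\end{definition}

The model of \cite{ALRW,A24} is the special case in which the choice of lists ignores what has been revealed. To define $\rho_q^*(\eps,s,\rho_u)$, fix any $\gamma\in(0,1)$, put $n=\lceil k^\gamma\rceil$ and let $k\to\infty$. Then $\rho_q^*$ is the infimum of the $\rho_q\ge0$ for which an adaptive list-of-points structure solves density estimation with expected space $\tO(k^{1+\rho_u})$ and expected query time $\tO(k^{\rho_q})$. None of our bounds depends on $\gamma$.

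Section \ref{sec:lb} gives the lower bounds. Section \ref{sec:ub} gives the data structure and deduces Theorem \ref{thm:main}. The remaining proofs are in the appendices.

\section{Lower bounds for uniform random density estimation}\label{sec:lb}

In this section $w\in(0,1)$, $\kappa=\log(1/w)$ and $C_w=2(1+1/\kappa)/w$.

\begin{theorem}[Lower bound for $\URDE$]\label{thm:lb}
Let $S=k^{1+\rho_u}$ with $\rho_u\ge0$. Suppose that on $\URDE(w,s)$, with probability at least $1/2$, an adaptive list-of-points structure uses space at most $S$ and opens a list containing $j^*$ within time $T$. Then for every $a\ge e$,
\[
T\ \ge\ (64\log 4S)^{-1-\kappa}\cdot k^{\,1-\frac{\kappa\rho_u}{\log a}-\frac{C_wa}{s}} .
\]
\end{theorem}

For $w=1/2$, the choice $a=s^{\log2}$ recovers \eqref{eq:old}. The choices $a=s/\log^2s$ and $a=e$ give the two improvements on that instance stated in the introduction.

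Let $X=X_{j^*}$, and let $Y$ be the set of elements sampled at least once. As observed in \cite{A24}, $Y$ keeps each element of $X$ independently with probability
\[
\theta=1-e^{-1/(ws)}\le1/(ws).
\]
Given $Y$, the multiplicities and the order of the samples are independent of $X$. So the sample sequence can be generated from $Y$ and independent randomness. We need the following inequality, proved in Appendix \ref{app:lb}. Here $\|Z\|_r=(\E|Z|^r)^{1/r}$ for a random variable $Z$.

\begin{lemma}[Hypercontractivity]\label{lem:hc}
Let $e\le a\le ws/2$ and $r=1+\kappa/\log a$. There is $t>r$ with $r/t\le C_wa/s$ such that every function $g\ge0$ satisfies
$\big\|\E[g(Y)\mid X]\big\|_t\le\|g(Y)\|_r$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
If $a>ws/2$, the claimed bound is less than $1$. Otherwise take $r,t$ from Lemma \ref{lem:hc}, and let $\mu,\nu$ be the laws of $X,Y$. H\"older's inequality and the lemma give, for all $A$ and $B$,
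\begin{equation}\label{eq:rect}
\Pr[X\in A,\ Y\in B]\le\mu(A)^{1-1/t}\nu(B)^{1/r}.
\end{equation}

Let $\omega$ consist of $j^*$, the other $k-1$ data points, all random choices of the structure, and the randomness that turns $Y$ into a sample sequence. Then $\omega$ is independent of $(X,Y)$ and determines $n_i=|L_i\setminus\{j^*\}|$. Put $\Gamma=16\log4S$. Call $\omega$ \emph{good} if
\[
\sum_i(1+n_i)\le S\qquad\text{and}\qquad k\mu(A_i)\le\Gamma(1+n_i)\ \text{ for all }i.
\]
The first condition follows from the space bound, and it implies $M\le S$. The second is automatic for those $i$ with $(k-1)\mu(A_i)\le8\log4S$. For any other $i$, the Chernoff bound gives $n_i\ge(k-1)\mu(A_i)/2\ge k\mu(A_i)/4$ except with probability $1/(4S)$. Hence, with probability at least $1/4$, $\omega$ is good and the query succeeds within time $T$. Fix a good $\omega$ whose conditional success probability is at least $1/4$.

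Now run the query algorithm with $j^*$ deleted from every list, stopping if its next step is undefined. This run depends only on $Y$. Let $B_i$ be the set of values of $Y$ for which it finishes opening list $i$ within time $T$. Then
\[
\sum_i(1+n_i)\nu(B_i)\le T.
\]
The real run agrees with this one until it first opens a list containing $j^*$. So success implies that $X\in A_i$ and $Y\in B_i$ for some $i$. Since $\Gamma(1+n_i)/k\ge\max\{\mu(A_i),1/k\}$, we have $\mu(A_i)^{1-1/t}\le\Gamma k^{1/t-1}(1+n_i)$. By \eqref{eq:rect} and H\"older's inequality,
\[
\frac14\le\Gamma k^{1/t-1}\sum_i(1+n_i)\nu(B_i)^{1/r}\le\Gamma k^{1/t-1}S^{1-1/r}T^{1/r}.
\]
Thus $T\ge(4\Gamma)^{-r}k^{1-r/t}(S/k)^{-(r-1)}$. As $r\le1+\kappa$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:lb}
Let $\eps\in(0,2)$ and $0<w<1-\eps/2$. There is $C=C(\eps,w)$ such that the following holds when $n\ge C\log k$ and $n/s\ge C$. An adaptive list-of-points structure that solves realizable density estimation in expected space at most $S=k^{1+\rho_u}$, $\rho_u\ge0$, has expected query time
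\[
T\ge C^{-1}(\log2S)^{-1-\kappa}\cdot k^{\,1-\frac{\kappa\rho_u}{\log a}-\frac{2C_wa}{s}}\qquad\text{for every }a\ge e.
\]
\end{corollary}

\begin{proof}
Draw an instance of $\URDE(w,s/2)$. We have $\|p_i-p_j\|_1=2-2|X_i\cap X_j|/\max(|X_i|,|X_j|)$ and $2-2w>\eps$. By Chernoff bounds, with probability at least $0.98$ all pairwise distances exceed $\eps$ and there are at least $n/s$ samples. In that case, give the first $\lfloor n/s\rfloor$ samples to the structure. Its only correct answer is $p_{j^*}$. By Markov's inequality, Theorem \ref{thm:lb} applies with space $8S$ and time $8T$.
\end{proof}

For non-adaptive queries, we can also let the lists depend on the whole dataset. A \emph{probe rule} is a randomized map from sample sequences to subsets of $[M]$. A \emph{data-dependent structure} fixes a finite family $\mathcal R$ of probe rules in advance. After seeing the data, it chooses one rule and arbitrary lists $L_1,\dots,L_M\subseteq[k]$. A query opens the lists named by the rule. As in \cite{AR}, the description length $\log|\mathcal R|$ must be limited, since otherwise the rule could compute the answer itself.

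\begin{theorem}[Data-dependent lists]\label{thm:dd}
There is $c=c(w)>0$ with the following property. Let $S=k^{1+\rho_u}$ with $\rho_u\ge0$, let $a\ge e$, and put
\[
\Delta=\frac{\kappa\rho_u}{\log a}+(1+\rho_u)\frac{C_wa}s.
\]
Suppose a data-dependent structure with space at most $S$ and $\log(S|\mathcal R|)\le ck^{1-2\Delta}$ opens a list containing $j^*$ with probability at least $0.99$ on $\URDE(w,s)$. Then its expected query time is at least $ck^{1-\Delta}$.
\end{theorem}

The proof is in Appendix \ref{app:lb}. For fixed $\rho_u>0$ and $a=s/\log^2s$, we again get $\Delta=(\kappa+o(1))\rho_u/\log s$.

\section{A matching algorithm for general density estimation}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Fix $\eps\in(0,2)$ and $1-\eps/2<w<1$. There is $C=C(\eps,w)\ge1$ such that the following holds. Let $n\le k$, $s\ge1$ and $n/s\ge C\log k\log(2s)$, and let $\ell$ be an integer with $1\le\ell\le(\log k)/C$. Then an adaptive list-of-points structure solves agnostic density estimation with
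\[
\text{expected space}\quad\tO\Big(k\cdot\max\Big\{1,\frac{Cs\ell}{\log k}\Big\}^{\ell}\Big)\qquad\text{and expected query time}\quad\tO(kw^\ell).
\]
On a RAM, the space increases by $\tO(nk)$ and the query time by $\tO(n)$. The expected preprocessing time obeys the same bound as the space.
\end{theorem}

Hidden constants here and in Appendix \ref{app:ub} depend only on $\eps$ and $w$. We first check that the two bounds meet.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $y=s\rho_u$. By Corollary \ref{cor:lb}, for all $w<1-\eps/2$ and $a\ge e$,
\[
1-\rho_q^*\le\frac{\rho_u\log(1/w)}{\log a}+\frac{2C_wa}s .
\]
For (a), take $a=e\sqrt{2+y}$, which is $O(1+y/\log(2+y))$. For (b), take $a=y/\log^2y$, and afterwards let $w\uparrow1-\eps/2$.

Conversely, fix $w>1-\eps/2$ and apply Theorem \ref{thm:ub} with $\ell=\lfloor x\log k\rfloor$. This gives
\[
1-\rho_q^*\ge x\log(1/w)\qquad\text{whenever }0<x\le1/C\text{ and }x\log(Csx)\le\rho_u .
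\]
The value $x=1/(Cs)$ is always allowed. For $\rho_u>0$, so is $x=\min\{1,\rho_u/\log(2+y)\}/C$, because then $Csx\le y/\log(2+y)\le2+y$. This proves (a). For (b), take $x=\rho_u/\log y$. Then $x\le\max\{1/\log y,\rho_u/\log s\}\to0$, and $Csx\le y$ once $\log y\ge C$. So $x$ is eventually allowed. Finally let $w\downarrow1-\eps/2$.
\end{proof}

\begin{remark}
Corollary \ref{cor:lb} and Theorem \ref{thm:ub} allow $s$ to grow with $k$. For fixed $\rho_u>0$, the same choices give optimal query time $k^{1-(\kappa_\eps+o(1))\rho_u/\log s}$ whenever $s\to\infty$ and $\log s=o(\log k/\log\log k)$.
\end{remark}

We now describe the algorithm. Choose $0<\delta\le1/100$ with $2(1-w)+68\delta/w\le\eps$, and set
\[
m=\lfloor n/(2s)\rfloor,\qquad K=2\cdot10^4s/\delta^2,\qquad R=\lceil2\delta^{-2}\log K\rceil+1 .
\]

\paragraph{The initial model.} Let $N_x$ count the occurrences of $x$ among the first $m$ samples, and let $h_0(x)=(N_x+1)/(n+m)$. Let $\hat q$ be the empirical distribution of the next $m$ samples, and let $H=\{x:\hat q(x)>K\delta h_0(x)/2\}$. The algorithm aborts if $\hat q(H)>\delta$. Otherwise let $\bar q$ be $\hat q$ conditioned on $[n]\setminus H$. Then
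\begin{equation}\label{eq:warm}
\bar q\le K\delta h_0\qquad\text{and}\qquad\|\bar q-\hat q\|_1\le2\delta .
\end{equation}

\paragraph{Envelopes.} Let $G$ consist of the numbers $z_i=\frac\delta{2n}(1+\delta)^i$, from $i=0$ up to the first one that is at least $2/w$. The \emph{envelope} $u$ of a distribution $h$ is obtained by rounding each coordinate of $h/w+\delta h_0$ up to $G$. Since $\delta h_0\ge z_0$, rounding costs at most a factor $1+\delta$. Therefore
\begin{equation}\label{eq:env}
h/w\le u,\qquad\|u-h/w\|_1\le3\delta/w,\qquad\bar q\le Ku .
\end{equation}
For each candidate $j$, define
\[
E_j=\{x:p_j(x)\ge u(x)\},\qquad g_j=\min(1,p_j/u),\qquad o_j=\ip u{g_j}=\|\min(p_j,u)\|_1 .
\]
The set $E_j$ plays the role of the support of $p_j$. The algorithm accesses the dataset through two searches.

\begin{lemma}[Searches]\label{lem:search}
There is a random collection of lists, within the space and preprocessing bounds of Theorem \ref{thm:ub}, that supports the two procedures below. For any fixed $h$ and any fixed $h_0,\bar q$ as above, each procedure meets the query time bounds of Theorem \ref{thm:ub} and is correct with probability at least $1-1/k$.
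\begin{enumerate}
\item \textsc{Violator} returns either an index $j$ with $\bar q(E_j)\ge h(E_j)+\delta$, or $\bot$. It returns $\bot$ only if $w\bar q(E_j)<h(E_j)+7\delta$ for every $j$.
\item \textsc{Overlap} returns an index $j$ with $o_j\ge\max_io_i-10\delta/w$.
\end{enumerate}
\end{lemma}

Preprocessing builds $2R$ independent copies of this collection, one for each possible call in Algorithm \ref{alg}. The factor $w$ in the guarantee of \textsc{Violator} is what yields query time $kw^\ell$. The test before the return statement ensures that this factor costs only $2(1-w)$ in accuracy. The proofs are in Appendix \ref{app:ub}.

\begin{algorithm}[h]
\caption{Query algorithm for arbitrary distributions}\label{alg}
\begin{algorithmic}[1]
\State Compute $h_0$ and $\bar q$, and set $h\gets h_0$
\For{$R$ rounds}
  \State $u\gets$ the envelope of $h$;\quad $j\gets\textsc{Violator}$
  \If{$j\ne\bot$} $f\gets\mathbf 1_{E_j}$
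  \Else
    \State $j\gets\textsc{Overlap}$
    \If{$\ip{h-\bar q}{g_j}<\delta$} \Return $p_j$
    \EndIf
    \State $f\gets1-g_j$
  \EndIf
  \State $h\gets he^{\delta f}/\ip h{e^{\delta f}}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{thebibliography}{99}\small
\bibitem{good26} A.~Aamand, M.~Aliakbarpour, J.~Y.~Chen, S.~Silwal, R.~Stevens, L.-Y.~Zou. A good way to find good hypotheses. arXiv:2612.03066, 2026.
\bibitem{A23} A.~Aamand, A.~Andoni, J.~Y.~Chen, P.~Indyk, S.~Narayanan, S.~Silwal. Data structures for density estimation. ICML 2023.
\bibitem{A24} A.~Aamand, A.~Andoni, J.~Y.~Chen, P.~Indyk, S.~Narayanan, S.~Silwal, H.~Xu. Statistical-computational trade-offs for density estimation. NeurIPS 2024. arXiv:2410.23087.
\bibitem{AK} T.~D.~Ahle, J.~B.~T.~Knudsen. Subsets and supermajorities: optimal hashing-based set similarity search. FOCS 2020.
\bibitem{ALRW} A.~Andoni, T.~Laarhoven, I.~Razenshteyn, E.~Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
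\bibitem{AR} A.~Andoni, I.~Razenshteyn. Tight lower bounds for data-dependent locality-sensitive hashing. SoCG 2016.
\bibitem{Bloom} B.~H.~Bloom. Space/time trade-offs in hash coding with allowable errors. Commun.\ ACM 13(7), 1970.
\bibitem{BKM} O.~Bousquet, D.~Kane, S.~Moran. The optimal approximation factor in density estimation. COLT 2019.
\bibitem{DL} L.~Devroye, G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{DGW} Z.~Dvir, A.~Golovnev, O.~Weinstein. Static data structure lower bounds imply rigidity. STOC 2019.
\bibitem{HR} M.~Hardt, G.~N.~Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem{IM} P.~Indyk, R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
\bibitem{KST} S.~Kale, A.~Shaeiri, K.~Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003, 2026.
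\bibitem{KOPS} S.~Kamath, A.~Orlitsky, D.~Pichapati, A.~T.~Suresh. On learning distributions from their samples. COLT 2015.
\bibitem{MMT} M.~Manasse, F.~McSherry, K.~Talwar. Consistent weighted sampling. Microsoft Research technical report, 2010.
\bibitem{Mau} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. J.~Inequal.\ Pure Appl.\ Math.\ 4(1), 2003.
\bibitem{TTV} L.~Trevisan, M.~Tulsiani, S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. CCC 2009.
\bibitem{Yat} Y.~G.~Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. Ann.\ Statist.\ 13(2), 1985.
\end{thebibliography}

\appendix

\section{Appendix: Proofs for Section \ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Lemma \ref{lem:hc}]
We have $a\theta\le1/2$. Set
\[
y_0=\frac{1-\theta}{1-a\theta}>1,\qquad\lambda_0=ay_0,\qquad t=r+\frac\kappa{\log y_0}.
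\]
Then $\log y_0\le-\log(1-a\theta)\le2a\theta$, so $r/t\le(1+\kappa)2a\theta/\kappa\le C_wa/s$.

First let $n=1$. By homogeneity and continuity, we may assume $g(\emptyset)=1$ and $g(\{1\})=\lambda>0$. Put
\[
y=1-\theta+\theta\lambda,\qquad F=(1-w+wy^t)^{1/t},\qquad\Phi(\lambda)=1-w\theta+w\theta\lambda^r-F^r .
\]
The claim is that $\Phi\ge0$. We have $\Phi(1)=0$ and
\[
\Phi'(\lambda)=rw\theta\,\big(\lambda^{r-1}-y^{t-1}F^{r-t}\big).
\]
At $\lambda=\lambda_0$ we have $y=y_0$, and $(t-1)\log y_0=(r-1)\log y_0+\kappa=(r-1)\log\lambda_0$. So the function $(t-1)\log y-(r-1)\log\lambda$ vanishes at $\lambda=1$ and at $\lambda=\lambda_0$. It is also convex in $\log\lambda$. There are three cases.
\begin{enumerate}
\item If $\lambda\le1$, then $y^{t-1}\ge\lambda^{r-1}$ and $F\le1$. Hence $\Phi'\le0$.
\item If $1\le\lambda\le\lambda_0$, then $y^{t-1}\le\lambda^{r-1}$ and $F\ge1$. Hence $\Phi'\ge0$.
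\item If $\lambda\ge\lambda_0$, then $\lambda/y\ge a$, because $\lambda/y$ is increasing. Since $F\ge w^{1/t}y$, we get $y^{t-1}F^{r-t}\le y^{r-1}/w=(ay)^{r-1}\le\lambda^{r-1}$. Hence $\Phi'\ge0$.
\end{enumerate}
So $\Phi$ is minimized at $\lambda=1$, which settles $n=1$.

For general $n$ we use the standard induction. Write the conditional expectation operator as $\mathcal N_1\mathcal N_2$, where $\mathcal N_1$ acts on the first coordinate $(X',Y')$ and $\mathcal N_2$ on the others $(X'',Y'')$. Then
\[
\big\|\|\mathcal N_1\mathcal N_2g\|_{L^t(X')}\big\|_{L^t(X'')}
\le\big\|\|\mathcal N_2g\|_{L^r(Y')}\big\|_{L^t(X'')}
\le\big\|\|\mathcal N_2g\|_{L^t(X'')}\big\|_{L^r(Y')}\le\|g(Y)\|_r .
\]
The three steps use the case $n=1$, Minkowski's inequality with $t\ge r$, and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dd}]
Since $S\ge2$, the hypothesis gives $k^{1-2\Delta}\ge(\log2)/c$. For small $c$ this forces $\Delta<1/2$. So $a\le ws/2$, and Lemma \ref{lem:hc} applies with $t>2$. Put
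\[
\Lambda=(100S)^{1/t},\qquad\nu_0=(100\Lambda S/k)^{-r}.
\]
Then
\begin{equation}\label{eq:dd}
\Lambda^r(S/k)^{r-1}\le100k^\Delta\qquad\text{and}\qquad\nu_0^{1-1/r}\ge100^{-1-\kappa}k^{-\Delta}.
\end{equation}

Fix a rule in $\mathcal R$. Let $g_i(Y)\in[0,1]$ be the probability that it names list $i$, given $Y$. Let $\nu_i=\E g_i(Y)$, $f_i(X)=\E[g_i(Y)\mid X]$ and $\bar f_i=\frac1k\sum_jf_i(X_j)$. Lemma \ref{lem:hc} gives $\|f_i(X)\|_2\le\|f_i(X)\|_t\le\nu_i^{1/r}$. We draw two consequences.

First, call $X_j$ \emph{typical} if $f_i(X_j)\le\Lambda\nu_i^{1/r}$ for all $i$. By Markov's inequality and $M\le S$, each $X_j$ is typical with probability at least $0.99$. So at least $0.98k$ points are typical, except with probability $e^{-k/5000}$.

Second, independent nonnegative variables $Z_j$ satisfy $\Pr[\sum_j(\E Z_j-Z_j)\ge x]\le\exp(-x^2/(2\sum_j\E Z_j^2))$ for $x>0$ \cite{Mau}. So for each $i$ with $\nu_i\ge\nu_0$, by \eqref{eq:dd},
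\[
\Pr[\bar f_i<\nu_i/2]\le\exp\big(-k\nu_0^{2-2/r}/8\big)\le\exp\big(-\Omega_w(k^{1-2\Delta})\big).
\]
For small $c$, a union bound shows that both consequences hold for all rules and all such $i$ with probability at least $0.9$.

Let $T$ be the expected query time. By Markov's inequality, we can fix a dataset and a preprocessing outcome for which these consequences hold, the conditional success probability is at least $1/2$, and the conditional expected time is at most $2T$. For the chosen rule, $\sum_i|L_i|\bar f_i\le2T$. The success probability is at most
\[
0.02+\frac\Lambda k\sum_i|L_i|\nu_i^{1/r}.
\]
The terms with $\nu_i<\nu_0$ contribute at most $0.01$ in total. In the others, $\nu_i\le2\bar f_i$. H\"older's inequality now gives $0.47\le(\Lambda/k)S^{1-1/r}(4T)^{1/r}$. By \eqref{eq:dd}, $T\ge0.47^{1+\kappa}k^{1-\Delta}/400$.
\end{proof}

\section{Appendix: Proofs for Section \ref{sec:ub}}\label{app:ub}

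Throughout, $C$ is large in terms of $w$ and $\delta$. The hypotheses of Theorem \ref{thm:ub} give $k\ge e^C$ and $s\le n\le k$.

Let $\Omega=[n]\times G$. For a distribution $p$, let $U_p=\{(x,z)\in\Omega:z\le p(x)\}$ be the region below its graph. Summing a geometric series gives
\begin{equation}\label{eq:area}
\sum_{(x,z)\in U_p}z\le\frac{1+\delta}\delta\le\frac2\delta .
\end{equation}
A probability measure $\pi$ on $\Omega$ is \emph{$B$-bounded} if $\pi(x,z)\le Bz$ everywhere. The next lemma estimates $\pi(U_p)$ from a sketch of $p$ that is built without knowing $\pi$.

\begin{lemma}[Sketch]\label{lem:sketch}
For $B,b\ge1$, there are $d\le800Bb/\delta^4$ and jointly random maps $p\mapsto\sigma(p)\in\{0,1\}^d$ and $\pi\mapsto\hat\pi$, where $\hat\pi$ is a distribution on $[d]$, with the following property. For every fixed distribution $p$ and every fixed $B$-bounded $\pi$,
\[
\Pr\big[\,|\ip{\hat\pi}{\sigma(p)}-\pi(U_p)|>\delta\,\big]\le e^{-b}.
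\]
In expectation, the random choices occupy $O(|\Omega|+nBb)$ words, and each map takes time $O(|\Omega|+Bb)$.
\end{lemma}

\begin{proof}
Let $\xi=48b/\delta^2$ and $d=\lceil16\xi B/\delta^2\rceil$. At each site $(x,z)\in\Omega$, place an independent unit-rate Poisson process of \emph{tokens} on the interval $[0,\xi Bz]$. Give each token an independent uniform color in $[d]$. Set $\sigma(p)_i=1$ exactly when some token at a site of $U_p$ has color $i$. Given $\pi$, \emph{select} at each site the tokens lying in $[0,\xi\pi(x,z)]$. Let $\hat\pi$ be the empirical distribution of their colors, or any distribution if none is selected. Storing the tokens of each site in order gives the stated costs.

The number $Z$ of selected tokens is $\Poi(\xi)$, so $Z\ge\xi/2$ except with probability $e^{-\xi/8}$. Given such a $Z$, their sites are independent draws from $\pi$. By Hoeffding's inequality, the fraction of them in $U_p$ is within $\delta/2$ of $\pi(U_p)$, except with probability $2e^{-\xi\delta^2/4}$.

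The value $\ip{\hat\pi}{\sigma(p)}$ is this fraction plus the fraction of \emph{false positives}, that is, selected tokens outside $U_p$ whose color has bit $1$. By \eqref{eq:area} and the Poisson tail bound, $U_p$ carries at most $4\xi B/\delta$ tokens, except with probability $e^{-2\xi B/(3\delta)}$. In that case at most a $\delta/4$ fraction of the bits are $1$. Colors outside $U_p$ are independent of $\sigma(p)$. So, by Hoeffding's inequality, the false positive fraction exceeds $\delta/2$ with probability at most $e^{-\xi\delta^2/16}$. The total failure probability is at most $5e^{-\xi\delta^2/16}=5e^{-3b}\le e^{-b}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:search}]
Put $b=\ell\log\frac1{w\delta}$ and $D=\lfloor\frac18\log_2k\rfloor$. Since $\ell\le(\log k)/C$,
\begin{equation}\label{eq:small}
e^{-b}=(w\delta)^\ell\le0.01,\qquad\ell\le800b/\delta^4\le D,\qquad\sqrt k\,\delta^{-\ell}\le kw^\ell .
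\end{equation}

\paragraph{The lists.} The \emph{random list} contains each candidate independently with probability $3\log k/\sqrt k$. It fits the model: include each finite-precision distribution in its defining set independently with that probability.

We also build $\lceil3\log_2k\rceil$ independent \emph{banks}. A bank has two sketches from Lemma \ref{lem:sketch}: a long sketch $\sigma$ with $B=K$, of length $d=O(s\ell)$, and a short sketch $\sigma'$ with $B=1$, of length at most $D$. Cut $[d]$ into $N=\lceil d/\lfloor D/\ell\rfloor\rceil$ blocks of at most $\lfloor D/\ell\rfloor$ coordinates. For every set of $\min(\ell,N)$ blocks, build a \emph{table} that partitions the dataset into lists by key. The \emph{key} of $p_j$ consists of all of $\sigma'(p_j)$ and the bits of $\sigma(p_j)$ in those blocks.

A table has at most $2^{2D}\le k^{1/4}$ lists and takes space at most $2k$. If $N\le\ell$, a bank has one table. Otherwise $N\le4d\ell/D$, and the number of tables is
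\[
\binom N\ell\le\Big(\frac{4ed}D\Big)^\ell\le\Big(\frac{Cs\ell}{\log k}\Big)^\ell .
\]
On a RAM, storing the tokens and computing all sketches costs $\tO(nk)$, and filling a table costs $\tO(k)$. This proves the space and preprocessing bounds.

\paragraph{Three measures.} Let $\pi_q$ and $\pi_h$ put masses $\bar q(x)$ and $h(x)$, respectively, on the site $(x,u(x))$. With $z_{-1}=0$, let
\[
\pi_u(x,z_i)=(z_i-z_{i-1})\,\mathbf 1[z_i\le u(x)]\,/\,\|u\|_1 .
\]
By \eqref{eq:env}, $1\le\|u\|_1\le2/w$, the measure $\pi_q$ is $K$-bounded, and $\pi_h,\pi_u$ are $1$-bounded. Write
\[
\alpha_j=\pi_q(U_{p_j})=\bar q(E_j),\qquad\beta_j=\pi_h(U_{p_j})=h(E_j),\qquad v_j=\pi_u(U_{p_j}).
\]
The number $\|u\|_1v_j$ is the mass of $\min(p_j,u)$ after rounding down to $G\cup\{0\}$. Rounding loses at most $\delta+nz_0$, so
\begin{equation}\label{eq:ov}
o_j-2\delta\le\|u\|_1v_j\le o_j .
\end{equation}

Within a bank, let $\alpha'_j=\ip{\hat\pi_q}{\sigma(p_j)}$ be the estimate of $\alpha_j$ from the long sketch. Let $\beta'_j$ and $v'_j$ be the estimates of $\beta_j$ and $v_j$ from the short sketch. The last two depend on $j$ only through its key.

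A call also draws $O(\log k)$ independent sites from each of the three measures. These give \emph{direct estimates} of $\alpha_j,\beta_j,v_j$ in time $O(\log k)$ for each candidate seen. Except with probability $k^{-3}$, the direct estimates are within $\delta/2$ for all $j$. Setting up the measures and their sketches takes time $\tO(n)$.

\paragraph{The procedure \textsc{Violator}.} The procedure returns the first candidate it sees whose direct estimate of $\alpha_j-\beta_j$ is at least $2\delta$. If it sees none, it returns $\bot$. It first opens the random list, and then treats each bank as follows.

Put $\gamma_j=(\beta'_j+5\delta)/w$, which is a function of the key. Draw $\lfloor\delta^{-\ell}\rfloor$ independent tuples, each consisting of $\ell$ independent coordinates from $\hat\pi_q$. For the $i$th tuple, choose a table whose blocks cover it. In that table, open every list whose key has bit $1$ at all coordinates of the tuple and whose value $\gamma$ satisfies $i\le4\gamma^{-\ell}$. Note that $4\gamma_j^{-\ell}\le4(5\delta)^{-\ell}\le\delta^{-\ell}$. So, given the sketches, candidate $j$ gets $\lfloor4\gamma_j^{-\ell}\rfloor$ independent chances to be seen, each of probability $(\alpha'_j)^\ell$.

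Call $j$ \emph{accurate} in a bank if $|\alpha'_j-\alpha_j|\le\delta$ and $|\beta'_j-\beta_j|\le\delta$. This fails with probability at most $2(w\delta)^\ell$. Call $j$ \emph{exceptional} if $\alpha_j-\beta_j\ge3\delta$.

We first check correctness. When the direct estimates are good, any returned index has $\alpha_j-\beta_j\ge\delta$, and seeing an exceptional index ends the search. Suppose some $j$ has $w\alpha_j\ge\beta_j+7\delta$. Then $j$ is exceptional. If it is accurate, then $w\alpha'_j\ge\beta'_j+5\delta$, so $\gamma_j\le\alpha'_j\le1$. It then gets at least $3\gamma_j^{-\ell}$ chances, each of probability at least $\gamma_j^\ell$. So a bank misses it with probability at most $0.02+e^{-3}<1/2$, and all banks miss it with probability at most $k^{-3}$.

We next bound the time. The random list has expected size $\tO(\sqrt k)$. If more than $\sqrt k$ indices are exceptional, the search continues past the random list with probability at most $2k^{-3}$. Since the opened lists always cost $\tO(k\delta^{-\ell})\le\tO(k^{3/2})$, this event contributes $O(1)$. Otherwise, the expected cost of a bank has four parts.
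\begin{enumerate}
\item An accurate, non-exceptional $j$ has $\alpha'_j\le\beta'_j+5\delta=w\gamma_j$. It is seen at most $4\gamma_j^{-\ell}(w\gamma_j)^\ell=4w^\ell$ times in expectation.
\item Inaccurate indices are seen at most $k\cdot2(w\delta)^\ell\delta^{-\ell}=2kw^\ell$ times in expectation.
\item Exceptional indices are seen at most $\sqrt k\,\delta^{-\ell}$ times.
\item At most $k^{1/4}\delta^{-\ell}$ keys are examined, each in time $\tO(1)$.
\end{enumerate}
By \eqref{eq:small}, the total is $\tO(kw^\ell)$.

\paragraph{The procedure \textsc{Overlap}.} Open the random list, and let $v^\circ$ be the largest direct estimate of $v_j$ in it. (Abort if the list is empty.) In one table of each bank, open every list whose key has $v'>v^\circ+2\delta$. Return the candidate seen with the largest direct estimate.

Except with probability $2k^{-3}$, the direct estimates are good and the random list contains one of the $\lceil\sqrt k\rceil$ indices with the largest $v_j$. As before, the complementary event adds $O(1)$ to the expected time. In the good event, every index outside this top set has $v_j\le v^\circ+\delta$. A bank reveals such an index only if $v'_j>v_j+\delta$, which has probability at most $(w\delta)^\ell$. So the expected time is $\tO(\sqrt k+kw^\ell)=\tO(kw^\ell)$.

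Let $v_{\max}=\max_iv_i$. If $v_{\max}>v^\circ+3\delta$, each bank reveals a maximizer with probability at least $0.99$, so some bank does except with probability $k^{-3}$. Otherwise $v^\circ\ge v_{\max}-3\delta$. In both cases the returned index has direct estimate at least $v_{\max}-3\delta$, and hence $v_j\ge v_{\max}-4\delta$. By \eqref{eq:ov},
\[
o_j\ge\max_io_i-2\delta-8\delta/w\ge\max_io_i-10\delta/w.\qedhere
\]
\end{proof}

It remains to analyze Algorithm \ref{alg}. The next lemma is the only place where the number of samples matters. Its first part uses the standard $\chi^2$ calculation for the add-one estimator (see \cite{KOPS}).

\begin{lemma}[Samples]\label{lem:samples}
With probability at least $0.998$, we have $\hat q(H)\le\delta$, and $|\ip{q-\bar q}f|\le2\delta$ for every function $f=\mathbf 1_{E_j}$ or $f=1-g_j$, $j\in[k]$, associated with any model $h$ that Algorithm \ref{alg} can reach in one of its rounds.
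\end{lemma}

\begin{proof}
For $q(x)>0$ we have
\[
\E\frac1{N_x+1}=\frac{1-(1-q(x))^{m+1}}{(m+1)q(x)}\le\min\Big\{1,\frac1{mq(x)}\Big\},\qquad\E\,\hat q(x)^2\le q(x)^2+\frac{q(x)}m .
\]
The two halves of the sample are independent, and $m\ge n/(4s)$. So $\chi=\sum_x\hat q(x)^2/h_0(x)$ has $\E\chi\le2(n+m)/m\le10s$. Also $\chi\ge\hat q(H)K\delta/2=10^4s\,\hat q(H)/\delta$. Markov's inequality gives $\Pr[\hat q(H)>\delta]\le0.001$.

Now fix the first half of the sample, which fixes $h_0$. A model determines its envelope and its $2k$ associated functions. Each of these functions determines one possible next model. So all functions in the statement lie in a family of size at most $(2k)^{R+1}$ that does not depend on the second half. They take values in $[0,1]$. By Hoeffding's inequality, all of them satisfy $|\ip{q-\hat q}f|\le\delta$, except with probability $2(2k)^{R+1}e^{-2m\delta^2}$. This is at most $0.001$, because $R=O(\log2s)$ and $m\ge\frac C4\log k\log2s$. Finally, $|\ip{\hat q-\bar q}f|\le\delta$ by \eqref{eq:warm}.
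\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
Each call uses its own collection of lists, which is independent of the input to that call. There are at most $2R=O(\log k)$ calls, and the rest of a round takes time $\tO(n)$. So Lemma \ref{lem:search} gives the time and space bounds. With probability at least $0.998-2R/k\ge0.99$, the event of Lemma \ref{lem:samples} holds and every call is correct. Assume this from now on.

\paragraph{Termination.} Every update uses a function $f:[n]\to[0,1]$ with $\ip{\bar q-h}f\ge\delta$. By Hoeffding's lemma, the updated model $h'$ satisfies
\[
\KL(\bar q\,\|\,h')-\KL(\bar q\,\|\,h)=\log\ip h{e^{\delta f}}-\delta\ip{\bar q}f\le\delta\ip{h-\bar q}f+\frac{\delta^2}8\le-\frac{\delta^2}2 .
\]
By \eqref{eq:warm}, $\KL(\bar q\,\|\,h_0)\le\log K$. So there are fewer than $R$ updates, and the algorithm returns some $p_j$.

\paragraph{Accuracy.} Let $h$ and $u$ be the model and envelope in the last round. Let $p_i$ be a candidate nearest to $q$, and put $\tau=\OPT/2=\|(q-p_i)_+\|_1$. Since \textsc{Violator} returned $\bot$,
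\[
q(E_i)\le\bar q(E_i)+2\delta\le\frac{h(E_i)+7\delta}w+2\delta\le u(E_i)+\frac{9\delta}w .
\]
Also $p_i(E_i)\le q(E_i)+\tau$. Therefore
\begin{equation}\label{eq:cover}
\|(p_i-u)_+\|_1=p_i(E_i)-u(E_i)\le\tau+\frac{9\delta}w,\qquad\|(q-u)_+\|_1\le2\tau+\frac{9\delta}w .
\end{equation}
Since $o_i=1-\|(p_i-u)_+\|_1$, the guarantee of \textsc{Overlap} gives $o_j\ge1-\tau-19\delta/w$. Using Lemma \ref{lem:samples}, the test before the return statement, and \eqref{eq:env} in turn,
\[
\ip q{g_j}\ge\ip{\bar q}{g_j}-2\delta\ge\ip h{g_j}-3\delta\ge w\ip u{g_j}-6\delta=wo_j-6\delta\ge w(1-\tau)-25\delta .
\]
We have $\min(q,p_j)\ge\min(q,u)\,g_j$, because $g_j\le1$ and $ug_j\le p_j$. With \eqref{eq:cover}, this gives
\[
1-\tfrac12\|q-p_j\|_1=\|\min(q,p_j)\|_1\ge\ip q{g_j}-\|(q-u)_+\|_1\ge w-3\tau-\frac{34\delta}w .
\]
Hence $\|q-p_j\|_1\le3\,\OPT+2(1-w)+68\delta/w\le3\,\OPT+\eps$.
\end{proof}

\end{document}
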